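\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{parskip}
\usepackage[hidelinks,bookmarksnumbered=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\1}{\mathbf1}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\cone}{cone}

\title{Sharp face exponents for lattice polytopes\\with few vertices and few facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a $d$-dimensional polytope with at most $N$ vertices and at most $N$ facets. If the vertices have integer coordinates bounded by $M$, we show that $P$ has at most $N^{\lceil 2d/3\rceil/2}(\log 4M)^{O_d(1)}$ faces. For $d\not\equiv1\pmod3$, the exponent equals $\lfloor(d+1)/3\rfloor$ and is attained by a join of polygons. In these dimensions, this solves Erickson's problem on intricate polytopes, up to logarithmic factors, for lattice polytopes with polynomially bounded coordinates. For arbitrary real coordinates, we obtain the bound $O_d(N^{(d+1)/(2+\ln2)})$, together with the optimal exponent in dimensions $6$, $8$ and $11$. The proofs divide the faces into families whose normal cones embed in a space of lower dimension. The same method bounds the number of maximal zero submatrices of a nonnegative matrix of given rank.
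\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

A convex polytope can be described by its vertices or by its facets. Even when both descriptions are short, the polytope may have many faces of intermediate dimension. How many is a basic question about face numbers. It also governs the cost, in terms of input and output size, of any convex hull algorithm that builds the face lattice.

Let $d\ge2$. For a $d$-dimensional polytope $P$, let $f(P)$ be its total number of faces, including $\varnothing$ and $P$. Denote by $\mathcal P_d(N)$ the class of $d$-dimensional polytopes in $\R^d$ with at most $N$ vertices and at most $N$ facets. For $M\ge1$, set
\[
 \mathcal P_d(N,M)=\{P\in\mathcal P_d(N):\text{all vertices of $P$ lie in }\Z^d\cap[-M,M]^d\}.
\]
We are interested in the growth of $f(P)$ over these classes when $d$ is fixed and $N$ is large.

The notation $X\lesssim_dY$ means that $X\le C_dY$, where $C_d$ depends on $d$ alone and may change from line to line. Further subscripts indicate further dependence. We write $\log$ for the binary logarithm and $\ln$ for the natural logarithm.

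\subsection{Earlier work}

McMullen's upper bound theorem~\cite{McM} gives
\begin{equation}\label{eq:ubt}
 f(P)\lesssim_dN^{\lfloor d/2\rfloor}\qquad(P\in\mathcal P_d(N)).
\end{equation}
This estimate uses only one of the two hypotheses. Avis, Bremner and Seidel~\cite{ABS}, in their study of convex hull algorithms, exhibited polytopes with far more faces than vertices and facets. Such polytopes are called intricate or fat-lattice polytopes. The problem of finding the largest order of $f(P)$ on $\mathcal P_d(N)$ appears in Erickson's list of open problems~\cite{Erickson}. Joins of polygons provide a known lower bound: there are polytopes in $\mathcal P_d(N)$ with
\begin{equation}\label{eq:join}
 f(P)\gtrsim_dN^{\lfloor(d+1)/3\rfloor}.
\end{equation}
We recall this construction in Section~\ref{subsec:sharpness}. The exponents in~\eqref{eq:ubt} and~\eqref{eq:join} agree only for $d=2,3,5$.

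Most earlier work concerns dimension four, where the question goes back to Kalai, Perles and Stanley. An incidence theorem of Edelsbrunner and Sharir~\cite{ES} gives the bound $O(N^{4/3})$ in that case; see~\cite{Erickson}. Eppstein, Kuperberg and Ziegler~\cite{EKZ} and Ziegler~\cite{Ziegler} constructed $4$-polytopes with a large constant ratio of faces to vertices and facets. For cellular $3$-spheres, this ratio is unbounded~\cite{EKZ,Hinman}. Recently, Cheng, Mo and Ding~\cite{CMD} obtained a nearly linear bound for the related problem of counting bichromatic closest pairs in $\R^3$.

For lattice polytopes, Andrews~\cite{Andrews} and B\'ar\'any and Larman~\cite{BL} bounded the face numbers by $C_d\operatorname{vol}(P)^{(d-1)/(d+1)}$. This is a power of $M$ in general, and it does not improve when $N$ is small. We know of no published bound of the form $N^{cd}$ with a fixed $c<1/2$, even for lattice polytopes with polynomially bounded coordinates.

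\subsection{The conjecture and the main results}

The natural conjecture is that joins of polygons have the largest possible exponent.

\begin{conjecture}\label{conj:main}
Let $d\ge2$ and $\varepsilon>0$. Every $P\in\mathcal P_d(N)$ satisfies
\[
 f(P)\lesssim_{d,\varepsilon}N^{\lfloor(d+1)/3\rfloor+\varepsilon}.
\]
\end{conjecture}

Our first theorem establishes this for lattice polytopes with $\log M=N^{o(1)}$ whenever $d\equiv0$ or $2\pmod3$.

\begin{theorem}\label{thm:main}
Let $d\ge2$. Every $P\in\mathcal P_d(N,M)$ satisfies
\begin{equation}\label{eq:main}
 f(P)\le N^{\beta_d}(\log4M)^{C_d},\qquad \beta_d=\frac12\left\lceil\frac{2d}3\right\rceil.
\end{equation}
If $d\not\equiv1\pmod3$, then $\beta_d=\lfloor(d+1)/3\rfloor$, and this exponent cannot be lowered, even for $M=N^2$.
\end{theorem}

The following table compares the exponents in the first few dimensions above five:
\[
\begin{array}{l|ccccccc}
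 d&6&7&8&9&10&11&12\\ \hline
 \text{upper bound theorem}&3&3&4&4&5&5&6\\
 \text{Theorem~\ref{thm:main}}&2&5/2&3&3&7/2&4&4\\
 \text{joins of polygons}&2&2&3&3&3&4&4
\end{array}
\]

Our second theorem makes no assumption on the coordinates.

\begin{theorem}\label{thm:general}
Let $d\ge3$. Every $P\in\mathcal P_d(N)$ satisfies
\begin{equation}\label{eq:general}
 f(P)\lesssim_dN^{\alpha_d},\qquad \alpha_d=\frac{d+1}{2+\ln2}<0.3714\,(d+1).
\end{equation}
In addition, Conjecture~\ref{conj:main} holds for $d=6$, $8$ and $11$.
\end{theorem}

These results do not prove the whole conjecture. For $d\equiv1\pmod3$, the exponent $\beta_d$ exceeds the conjectured one by $1/2$. For arbitrary coordinates and large $d$, the coefficient $1/(2+\ln2)$ exceeds $1/3$.

Both proofs start from the orthogonality between a face and its normal cone. Suppose that the faces in a family have pairwise overlapping images under a projection to $\R^{k-1}$. We show that their normal cones then embed in $\R^{d+1-k}$. The Gr\"unbaum--Kalai--Sarkaria inequality, proved by Adiprasito~\cite{Adiprasito}, bounds the size of such a family by the number of small sets of facets that it uses. It remains to divide the faces into few overlapping families.

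For lattice polytopes, we partition the $k$-vertex simplices of a pulling triangulation into overlapping classes $\T_1,\ldots,\T_t$ with
\begin{equation}\label{eq:partition-intro}
 \sum_{i=1}^t|\T_i|^{1/2}\le N^{k/2}(\log4M)^{C_d}.
\end{equation}
Thus, large classes are few, and small classes contain few simplices altogether. We apply the first fact to the vertices and the second to the facets, and then exchange their roles. The class sizes cancel in the product of the two resulting bounds.

Estimate~\eqref{eq:partition-intro} should be compared with the second selection lemma. Among $\rho N^k$ full-dimensional simplices spanned by $N$ points in general position in $\R^{k-1}$, at least a constant times $\rho^kN^k$ have a common point. This is a theorem of Cao, Qi and Wang~\cite{CQW}, who also showed that the exponent $k$ is optimal. In our setting,~\eqref{eq:partition-intro} gives an overlapping subfamily of size $\rho^2N^k$, up to logarithmic factors, for every $k$. The gain comes from convexity and from choosing a separate projection for each class.

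Section~\ref{sec:matrices} applies both theorems to nonnegative matrices of bounded rank.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Cones and orthogonal families}\label{subsec:cones}

From now on, $r=d+1$ and $V$ is a real vector space of dimension $r$. By a \emph{cone} in $V$ or $V^*$ we mean a pointed, full-dimensional polyhedral cone, with one \emph{generator} chosen on each extreme ray. It has \emph{height at most $M$} if, in some basis, all generators have integer coordinates of absolute value at most $M$. The set of nonnegative combinations of a finite set $\tau$ is denoted by $\cone\tau$.

We equip each cone with a pulling triangulation; see~\cite[Section~4.3.2]{DRS}. Order the generators, and let $v(F)$ be the first generator in a nonzero face $F$. The \emph{simplices} of the cone are the sets $\{v(F_1),\ldots,v(F_k)\}$, where
\[
 \{0\}=F_0\subset F_1\subset\cdots\subset F_k
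\]
is a chain of faces with $v(F_i)\notin F_{i-1}$. Their positive hulls form a simplicial fan that triangulates every face. Since each proper face is an intersection of facets, we can list the elements of any simplex as $v_1,\ldots,v_k$ so that
\begin{equation}\label{eq:flag}
 \text{for each $i$, some facet contains $v_1,\ldots,v_{i-1}$ but not $v_i$.}
\end{equation}
We fix such a listing for every simplex.

Let $C\subset V$ and $D\subset V^*$ be cones with at most $N$ generators each, and suppose that $y(x)\ge0$ for all $x\in C$ and $y\in D$. An \emph{orthogonal family} for $C$ and $D$ is a set $\G$ of pairs $(\tau,\sigma)$ with the following properties:
\begin{itemize}
\item $\tau$ is a nonempty simplex of $C$, and $\sigma$ is a nonempty simplex of $D$;
\item every element of $\sigma$ vanishes on $\tau$;
\item distinct pairs differ in both entries.
\end{itemize}
The definition is symmetric in $C$ and $D$.

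Every $P\in\mathcal P_d(N)$ gives such a family. Let $C$ be generated by the vectors $(p,1)$, where $p$ runs over the vertices of $P$, and let $D$ be the dual cone. For each nonzero proper face $F$ of $C$, choose a simplex $\tau$ of full dimension in $F$ and a simplex $\sigma$ of full dimension in $D\cap F^\perp$. Either simplex determines $F$, so
\begin{equation}\label{eq:faces-pairs}
 f(P)=|\G|+2.
\end{equation}
If $P\in\mathcal P_d(N,M)$, then $C$ has height at most $M$. Taking vectors of $d\times d$ minors as generators of $D$, we see that $D$ has height at most $d!M^d$.

\subsection{An embedding of the normal cones}

A nonzero functional $e\in V^*$ \emph{separates} two finite sets $\tau,\tau'\subset V$ if $e\le0$ on $\tau$ and $e\ge0$ on $\tau'$. We allow $\tau=\tau'$. A collection of finite sets is \emph{$k$-overlapping} if there is a $k$-dimensional subspace $E\subset V^*$, no element of which separates two members of the collection. This property is preserved when we pass to a subcollection or replace members by larger sets.

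We need the following form of the Gr\"unbaum--Kalai--Sarkaria inequality. Here $f_j(\mathcal K)$ is the number of $j$-dimensional faces of a simplicial complex $\mathcal K$.

\begin{theorem}[Adiprasito~\cite{Adiprasito}; see also~\cite{APP}]\label{thm:gks}
Let $j\ge1$. If a finite simplicial complex $\mathcal K$ has a piecewise linear embedding in $\R^{2j}$, then $f_j(\mathcal K)\le(j+2)f_{j-1}(\mathcal K)$.
\end{theorem}

\begin{lemma}\label{lem:embedding}
Let $1\le k\le d$ and $m\ge1$ satisfy $k+2m\ge d$. Let $\G$ be an orthogonal family whose first entries form a $k$-overlapping collection. Let $s_m$ be the number of sets of size at most $m$ contained in a second entry of $\G$. Then $|\G|\lesssim_ds_m$.
\end{lemma}

\begin{proof}
Let $E$ be a subspace as in the definition. Take $(\tau,\sigma),(\tau',\sigma')\in\G$, and suppose that $y\in\cone\sigma$ and $y'\in\cone\sigma'$ satisfy $e=y-y'\in E$. Then
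\[
 e=-y'\le0\quad\text{on }\tau,\qquad e=y\ge0\quad\text{on }\tau'.
\]
It follows that $e=0$. Hence, the quotient map $V^*\to V^*/E$ is injective on the union of the sets $\cone\sigma$.

Let $\mathcal K$ be the simplicial complex of all subsets of second entries of $\G$. By injectivity, the images of the corresponding positive hulls form a simplicial fan in $V^*/E\cong\R^{d+1-k}$ with underlying complex $\mathcal K$. Intersect this fan with the boundary of a full-dimensional simplex around the origin, and triangulate the result. We obtain a copy of a subdivision of $\mathcal K$. Thus, $\mathcal K$ has a piecewise linear embedding in the sphere $S^{d-k}$.

For $j\ge m$, we have $d-k\le2j$. The $j$-skeleton of $\mathcal K$ therefore embeds in $S^{2j}$. It misses a point because $j<2j$, so it embeds in $\R^{2j}$. Theorem~\ref{thm:gks} gives $f_j(\mathcal K)\le(j+2)f_{j-1}(\mathcal K)$ for all $j\ge m$. As $f_0(\mathcal K)+\cdots+f_{m-1}(\mathcal K)\le s_m$, the total number of faces of $\mathcal K$ is $\lesssim_ds_m$. The second entries of $\G$ are distinct faces of $\mathcal K$, and the lemma follows.
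\end{proof}

\begin{remark}
The first part of this proof is related to a theorem of Cappell, Goodman, Pach, Pollack, Sharir and Wenger~\cite{CGPPSW}, according to which the common supporting hyperplanes of a separated family of strictly convex bodies form a sphere. See also~\cite{CDS}. We need only an embedding in a sphere, for which pairwise overlap is enough.
\end{remark}

\subsection{Local norms on a cone}

Let $C\subset V$ be a cone. Let $W$ contain one functional for each facet, vanishing on that facet and nonnegative on $C$. Each interior point $z$ of $C$ defines a norm
\[
 \norm{u}_z=\max_{w\in W}\frac{|w(u)|}{w(z)}.
\]
Call two interior points $z,z'$ \emph{$A$-comparable} if $A^{-1}\le w(z)/w(z')\le A$ for all $w\in W$. Their norms then differ by a factor of at most $A$.

The unit ball of $\norm{\cdot}_z$ centered at $z$ is a Macbeath region~\cite{Macbeath}. The next lemma is the standard local packing property of these regions, as used in convex approximation~\cite{AM,VW}.

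\begin{lemma}\label{lem:packing}
Let $Z$ be a set of interior points of $C$, no two of which are $2$-comparable. For $A\ge1$, any interior point $u$ is $A$-comparable to at most $(2A^2+1)^r$ points of $Z$.
\end{lemma}

\begin{proof}
Each such point $\zeta$ satisfies $\norm{\zeta}_u\le A$. Given two of them, we may label them $\zeta,\zeta'$ so that $w(\zeta)>2w(\zeta')$ for some $w\in W$. Then
\[
 w(\zeta-\zeta')>w(\zeta')\ge w(u)/A.
\]
In the norm $\norm{\cdot}_u$, the balls of radius $1/(2A)$ around these points are therefore disjoint. They lie in a ball of radius $A+1/(2A)$, and a comparison of volumes gives the bound.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{A partition estimate}

In this subsection, $C$ is a cone of height at most $M$ with at most $N$ generators, and $L=\log4M$. Since $L\ge2$, constants depending on $d$ can be absorbed into powers of $L$.

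Put $\Lambda=r!M^r$. Choose each $w\in W$ to be, up to sign, the determinant with $r-1$ independent generators of its facet. Then $w(v)$ is an integer between $0$ and $\Lambda$ for every generator $v$. Let $z_0$ be $\Lambda$ times the sum of $r$ linearly independent generators. For all $w\in W$ and all generators $v$, we have
\begin{equation}\label{eq:base}
 w(v)\le\Lambda\le w(z_0)\le r\Lambda^2.
\end{equation}

We first attach to each simplex a norm in which its elements are quantitatively independent. The point defining this norm can be approximately recovered from either of two complementary parts of the simplex.

\begin{lemma}\label{lem:weights}
There is a number $\eta\ge L^{-C_d}$, depending only on $d$ and $M$, with the following property. For every simplex $\{v_1,\ldots,v_k\}$ of $C$, there is a vector $c\in\R^k$ with $\log(1+|c_i|)\lesssim_dL$ for all $i$ such that the point $z=z_0+\sum_i|c_i|v_i$ satisfies
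\begin{equation}\label{eq:balanced}
 \norm{\sum_ic_iv_i}_z\le\frac12
\end{equation}
and
\begin{equation}\label{eq:independent}
 \norm{\sum_ia_iv_i}_z\ge\eta\max_i|a_i|\norm{v_i}_z\qquad(a\in\R^k).
\end{equation}
\end{lemma}

\begin{proof}
We add approximate linear relations to $c$ until none remains. For $c\in\R^k$, write
\[
 z(c)=z_0+\sum_i|c_i|v_i,\qquad
 \theta(c)=\norm{\sum_ic_iv_i}_{z(c)},\qquad
 \Pi(c)=\prod_i(1+|c_i|).
\]
By~\eqref{eq:base},
\begin{equation}\label{eq:vertex-norm}
 (1+|c_i|)\norm{v_i}_{z(c)}\le1.
\end{equation}

Suppose that $\theta(c)\le1/2$. For each $i$, property~\eqref{eq:flag} supplies $w\in W$ that vanishes on $v_1,\ldots,v_{i-1}$ and satisfies $w(v_i)\ge1$. For this functional,
\[
 |c_i|w(v_i)-\sum_{j>i}|c_j|w(v_j)\le\frac12\Bigl(w(z_0)+\sum_{j\ge i}|c_j|w(v_j)\Bigr).
\]
Hence, $|c_i|\le r\Lambda^2+3\Lambda\sum_{j>i}|c_j|$. Downward induction on $i$ gives a constant $C_1=C_1(d)$ such that
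\begin{equation}\label{eq:potential}
 \theta(c)\le\frac12\quad\Longrightarrow\quad\log\Pi(c)\le C_1L.
\end{equation}
Choose an integer $R\lesssim_dL$, divisible by four, with $R\ge8r$ and $R>4C_1L$. Set $\eta=R^{-2r-2}$.

Suppose now that $\theta(c)\le1/2$ and that~\eqref{eq:independent} fails at $z=z(c)$. After rescaling, there is a vector $a$ with
\[
 \max_i|a_i|\norm{v_i}_z=1,\qquad\norm{\sum_ia_iv_i}_z<\eta.
\]
By~\eqref{eq:vertex-norm}, some index $h$ satisfies $|a_h|\ge1+|c_h|$. Choose $T\in\{R,R^3,\ldots,R^{2k+1}\}$ such that, for each $i$,
\[
 T|a_i|\le|c_i|/R\qquad\text{or}\qquad T|a_i|\ge R|c_i|.
\]
This is possible because each index excludes at most one of the $k+1$ candidates. Put $c'=c+Ta$. In both cases, $|c_i'|\ge(1-1/R)|c_i|$. Therefore, $w(z(c'))\ge(1-1/R)w(z)$ for all $w\in W$. Since $k\le r$, we have $T\eta\le1/R$, and so
\begin{equation}\label{eq:theta-step}
 \theta(c')\le\frac{\theta(c)+1/R}{1-1/R}\le\theta(c)+\frac2R.
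\end{equation}
Moreover, $1+|c_h'|\ge(R-1)(1+|c_h|)$, which gives
\begin{equation}\label{eq:pi-step}
 \Pi(c')\ge(R-1)(1-1/R)^{k-1}\Pi(c)\ge2\Pi(c).
\end{equation}

Start from $c=0$, and repeat this step while~\eqref{eq:independent} fails. After $s\le R/4$ steps,~\eqref{eq:theta-step} and~\eqref{eq:pi-step} give $\theta(c)\le2s/R\le1/2$ and $\log\Pi(c)\ge s$. By~\eqref{eq:potential}, the procedure stops before $R/4$ steps have been made. The last vector $c$ has all the stated properties.
\end{proof}

We can now prove~\eqref{eq:partition-intro}.

\begin{proposition}\label{prop:partition}
Let $1\le k\le d$. The $k$-element simplices of $C$ can be partitioned into $k$-overlapping classes $\T_1,\ldots,\T_t$ such that
\[
 \sum_{i=1}^t|\T_i|^{1/2}\le L^{C_d}N^{k/2}.
\]
\end{proposition}

\begin{proof}
We first group the simplices according to their norms, and then refine each group according to the directions of their elements.

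For a simplex $\tau=\{v_1,\ldots,v_k\}$, take $c$ and $z=z_\tau$ from Lemma~\ref{lem:weights}. Let $I=\{i:c_i\ge0\}$ and $J=\{i:c_i<0\}$. Let $\lambda_i$ be the power of two with $\lambda_i\le1+|c_i|<2\lambda_i$, and define
\[
 u_I=z_0+\sum_{i\in I}\lambda_iv_i,\qquad u_J=z_0+\sum_{i\in J}\lambda_iv_i.
\]
For $w\in W$, inequality~\eqref{eq:balanced} gives
\[
 w\Bigl(z_0+\sum_{i\in I}|c_i|v_i\Bigr)
 =\frac12\Bigl(w(z)+w(z_0)+w\Bigl(\sum_ic_iv_i\Bigr)\Bigr)\ge\frac{w(z)}4.
\]
Since $\lambda_i\ge|c_i|/2$, we get $w(u_I)\ge w(z)/8$. On the other hand,~\eqref{eq:vertex-norm} gives $w(u_I)\le(k+1)w(z)$. The same estimates hold for $u_J$, with $-c$ in place of $c$. Thus, both $u_I$ and $u_J$ are $8r$-comparable to $z_\tau$.

Among the points $z_\tau$, choose a maximal subset $Z$ in which no two points are $2$-comparable. Assign each $\tau$ to a point $\zeta\in Z$ that is $2$-comparable to $z_\tau$.

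There are at most $L^{C_d}$ possibilities for $(I,\lambda)$. Fix one of them, and let $\T_\zeta$ consist of the simplices with these data that are assigned to $\zeta$. Let $a_\zeta$ and $b_\zeta$ count the distinct tuples $(v_i)_{i\in I}$ and $(v_i)_{i\in J}$ occurring in $\T_\zeta$. Then $|\T_\zeta|\le a_\zeta b_\zeta$. The tuple $(v_i)_{i\in I}$ determines $u_I$, which is $16r$-comparable to $\zeta$. By Lemma~\ref{lem:packing}, this tuple occurs for only $O_d(1)$ points $\zeta$. The same applies to $J$, and the argument remains valid for an empty tuple. Hence,
\[
 \sum_\zeta a_\zeta\lesssim_dN^{|I|},\qquad\sum_\zeta b_\zeta\lesssim_dN^{|J|}.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:coarse}
 \sum_\zeta|\T_\zeta|^{1/2}\le\Bigl(\sum_\zeta a_\zeta\Bigr)^{1/2}\Bigl(\sum_\zeta b_\zeta\Bigr)^{1/2}\lesssim_dN^{k/2}.
\end{equation}

It remains to refine $\T_\zeta$. Write $\hat v=v/\norm{v}_\zeta$ and $\delta=\eta/4$. For $\tau\in\T_\zeta$, the norms at $z_\tau$ and $\zeta$ differ by a factor of at most two. Consequently,~\eqref{eq:independent} implies
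\begin{equation}\label{eq:unit-independent}
 \norm{\sum_ia_i\hat v_i}_\zeta\ge\delta\max_i|a_i|\qquad(a\in\R^k).
\end{equation}
Divide the unit sphere of $\norm{\cdot}_\zeta$ into $O_d(\delta^{-r})$ pieces of diameter at most $\delta/(2k)$. Put two members of $\T_\zeta$ in the same class if, for each $i$, their vectors $\hat v_i$ lie in the same piece. This splits $\T_\zeta$ into at most $L^{C_d}$ classes.

Fix a class and one member $\{v_1^0,\ldots,v_k^0\}$ of it. By~\eqref{eq:unit-independent} and the Hahn--Banach theorem, there are functionals $e_1,\ldots,e_k$ of dual norm at most $1/\delta$ such that $e_i(\hat v_j^0)$ equals one for $i=j$ and zero otherwise. Their span $E$ has dimension $k$. Let $e=\sum_ib_ie_i$ be nonzero, and choose $h$ with $|b_h|$ maximal. For every member of the class,
\[
 |e(\hat v_h)-b_h|=|e(\hat v_h-\hat v_h^0)|\le\frac{k|b_h|}\delta\cdot\frac\delta{2k}=\frac{|b_h|}2.
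\]
Thus, $e(v_h)$ has the same strict sign throughout the class, and $e$ cannot separate two of its members. Each class is therefore $k$-overlapping.

The refinement and the sum over $(I,\lambda)$ multiply the bound~\eqref{eq:coarse} by at most $L^{C_d}$. This proves the proposition.
\end{proof}

\subsection{The bound for lattice polytopes}

\begin{proposition}\label{prop:lattice}
Let $d\ge2$, and let $\G$ be an orthogonal family for two cones of height at most $M$ with at most $N$ generators each. Then
\[
 |\G|\le N^{\beta_d}(\log4M)^{C_d}.
\]
\end{proposition}

\begin{proof}
Set $k=\lceil d/3\rceil$ and $l=\lfloor(d+1)/3\rfloor$. Checking the three residues of $d$ gives
\begin{equation}\label{eq:kl}
 k+2l\ge d,\qquad l+2k\ge d,\qquad k+l=2\beta_d,\qquad 1\le l\le k\le l+1.
\end{equation}
The pairs $(\tau,\sigma)$ with $|\tau|<k$ or $|\sigma|<l$ number $O_d(N^{l})$, so we may discard them.

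Apply Proposition~\ref{prop:partition} to the $k$-element simplices of $C$ and to the $l$-element simplices of $D$. Denote the two resulting bounds by
\[
 S_C=L^{C_d}N^{k/2},\qquad S_D=L^{C_d}N^{l/2},\qquad L=\log4M.
\]
For $(\tau,\sigma)\in\G$, let $p(\tau)$ be the largest size of a class containing a $k$-element subset of $\tau$. Define $q(\sigma)$ in the same way from the $l$-element subsets of $\sigma$. For powers of two $p$ and $q$, put
\[
 \G_{p,q}=\{(\tau,\sigma)\in\G:p\le p(\tau)<2p,\ q\le q(\sigma)<2q\}.
\]

At most $S_C/\sqrt p$ classes for $C$ have size at least $p$. Every first entry of $\G_{p,q}$ contains a member of one of them. Hence, $\G_{p,q}$ splits into at most $S_C/\sqrt p$ subfamilies whose first entries are $k$-overlapping.

Every $l$-element subset of a second entry of $\G_{p,q}$ belongs to a class of size less than $2q$. Such a class $\T$ satisfies $|\T|\le\sqrt{2q}\,|\T|^{1/2}$. Thus, there are at most $\sqrt{2q}\,S_D$ of these subsets. Since $|\sigma|\ge l$, there are at most $2^l\sqrt{2q}\,S_D$ subsets of size at most $l$. Applying Lemma~\ref{lem:embedding} with $m=l$ to each subfamily, we obtain
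\begin{equation}\label{eq:first-bound}
 |\G_{p,q}|\lesssim_dS_CS_D\sqrt{q/p}.
\end{equation}
The second inequality in~\eqref{eq:kl} allows us to exchange $C$ and $D$, which gives
\begin{equation}\label{eq:second-bound}
 |\G_{p,q}|\lesssim_dS_CS_D\sqrt{p/q}.
\end{equation}
The geometric mean of~\eqref{eq:first-bound} and~\eqref{eq:second-bound} is $|\G_{p,q}|\le L^{C_d}N^{\beta_d}$.

Finally, each cone has at most $(2M+1)^r$ generators. Only $O_d(L^2)$ of the families $\G_{p,q}$ can therefore be nonempty. Summing over them proves the proposition.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:lattice}, with $d!M^d$ in place of $M$, to the orthogonal family of $P$. Then use~\eqref{eq:faces-pairs}.
\end{proof}

\begin{remark}
The height controls the number of steps in Lemma~\ref{lem:weights} and the number of vectors $\lambda$ in Proposition~\ref{prop:partition}. If that proposition held for arbitrary cones with $N^{o(1)}$ in place of $L^{C_d}$, the same proof would give Conjecture~\ref{conj:main} for all $d\not\equiv1\pmod3$. We have not been able to prove this.
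\end{remark}

\subsection{The bound for arbitrary polytopes}

Without a bound on the height, we replace Proposition~\ref{prop:partition} by a recursion based on cuttings. The cutting theorem of Chazelle and Friedman~\cite{CF} implies the following. Given $n$ hyperplanes in $\R^k$ and $K\ge2$, a $k$-dimensional cube is a union of $O_k(K^k)$ closed $k$-dimensional simplices, each with interior meeting at most $n/K+1$ of the hyperplanes. We call these simplices \emph{cells}. A recursion on points close to a hyperplane also underlies the weak $\varepsilon$-nets of Matou\v sek and Wagner~\cite{MW}.

\begin{lemma}\label{lem:cutting}
There is a constant $C_0=C_0(d)\ge1$ with the following property. Let $1\le k\le d$ and $K\ge2$. Let $A$ be a set of generators of a cone, and let $\T$ be a collection of simplices contained in $A$. Then $\T$ can be partitioned into
\begin{enumerate}
\item[(i)] at most $4^{C_0K^k}$ collections that are $(k+1)$-overlapping, and
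\item[(ii)] at most $C_0K^k$ collections that use at most $|A|/K+C_0$ generators each.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a generic $(k+1)$-dimensional subspace $E\subset V^*$. The evaluation map $\pi:V\to E^*$ is then injective on every subspace of dimension at most $k+1$ spanned by generators.

We first check that separation is stable under perturbation of the vectors $\pi(v)$. Suppose that $e\in E$ separates $\tau,\tau'\in\T$. Let $S$ be the set of elements of $\tau\cup\tau'$ on which $e$ vanishes; it contains $\tau\cap\tau'$. Since $e\ne0$, the span of $S$ has dimension at most $k$, and $\pi$ is injective on it. The positive hulls of $\tau$ and $\tau'$ meet in their common face $\cone(\tau\cap\tau')$. Hence, some $g\in V^*$ satisfies
\begin{equation}\label{eq:signs}
 g=0\text{ on }\tau\cap\tau',\qquad g<0\text{ on }\tau\setminus\tau',\qquad g>0\text{ on }\tau'\setminus\tau.
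\end{equation}
Choose $e_1\in E$ agreeing with $g$ on $S$. For small $\epsilon>0$, the nonzero functional $e+\epsilon e_1$ has the signs in~\eqref{eq:signs}. As $\pi(\tau\cap\tau')$ is linearly independent, a nonzero functional with these signs continues to exist after a small perturbation.

We may therefore choose vectors $p_v\in E^*$, for $v\in A$, such that any $k+1$ or fewer are linearly independent and every separated pair remains separated by some element of $E$ after $v$ is replaced by $p_v$.

The unit sphere of a maximum norm on $E$ consists of $2(k+1)$ cubes. Apply the cutting theorem in each cube to the hyperplanes $p_v=0$. For a cell $\Delta$, let $A_\Delta$ be the set of $v\in A$ such that $p_v$ has a zero in $\Delta$. A hyperplane that meets $\Delta$ but not its interior contains a vertex of $\Delta$, and each vertex lies on at most $k$ hyperplanes. Hence,
\[
 |A_\Delta|\le|A|/K+1+k(k+1).
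\]
Assign each simplex contained in some $A_\Delta$ to one such cell. This gives the collections in~(ii).

For each remaining simplex $\tau$ and each cell $\Delta$, record whether some $v\in\tau$ has $p_v>0$ throughout $\Delta$, and whether some $v\in\tau$ has $p_v<0$ throughout $\Delta$. Group the simplices by these records. Suppose that an element of $E$ separates two members $\tau,\tau'$ of one group. Then some point $e$ of some cell $\Delta$ satisfies $p_v(e)\le0$ on $\tau$ and $p_v(e)\ge0$ on $\tau'$. So $\tau$ has no element that is positive throughout $\Delta$, and $\tau'$ has none that is negative throughout $\Delta$. Their records agree, so $\tau$ has no element of either kind. This means that $\tau\subseteq A_\Delta$, a contradiction. The groups are therefore the collections required in~(i).
\end{proof}

We run this recursion separately on the two cones, and decide afterwards where to stop it.

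\begin{proposition}\label{prop:general}
Let $d\ge3$, and let $\G$ be an orthogonal family for two cones with at most $N$ generators each. Then $|\G|\lesssim_dN^{\alpha_d}$. If $d\in\{6,8,11\}$, then $|\G|\lesssim_\varepsilon N^{\lfloor(d+1)/3\rfloor+\varepsilon}$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
Let $K\ge2$ be a constant, to be chosen large, and put $n=\lceil\log N/\log K\rceil$. We build a rooted tree of subfamilies of $\G$. At a node labeled $(k,s)$, the first entries are $k$-overlapping and use at most $K^{n-s}+2C_0$ generators.

The root is $\G$, with label $(1,0)$; here $E$ is spanned by a functional positive on all generators. If $s<n$, apply Lemma~\ref{lem:cutting}. It divides the node into $O_{d,K}(1)$ children labeled $(k+1,s)$ and at most $C_0K^k$ children labeled $(k,s+1)$. Discard empty children. Every first entry is annihilated by a nonzero functional, so no label has $k=d+1$. The leaves are the nodes with $s=n$.

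For a pair in $\G$, let $x_j$ count the steps of the form $(j,s)\to(j,s+1)$ on its path from the root to a leaf. Build a second tree from the second entries, and define $y_j$ in the same way. Then
\[
 x_1+\cdots+x_d=y_1+\cdots+y_d=n.
\]
There are at most $(n+1)^{2d}$ possibilities for $(x,y)$. Let $\G_{x,y}$ consist of the pairs with given $x$ and $y$.

Fix $1\le k\le d-1$, and put $m_k=\lceil(d-k)/2\rceil$. In the first tree, stop each path when the first coordinate of its label reaches $k$, or at its leaf if this never happens. This partitions $\G_{x,y}$ into
\[
 O_{d,K}\bigl(C_0^nK^{\sum_{j<k}jx_j}\bigr)
\]
parts. In each part, either the first entries are $k$-overlapping, or there are only $O_d(1)$ pairs. Stop the second tree in the same way at $m_k$. This gives a partition into
\[
 O_{d,K}\bigl(C_0^nK^{\sum_{j<m_k}jy_j}\bigr)
\]
parts, each using $O_d(K^{\sum_{j\ge m_k}y_j})$ generators of $D$. By Lemma~\ref{lem:embedding}, each part of the common refinement has $O_d(K^{m_k\sum_{j\ge m_k}y_j})$ pairs. Therefore,
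\begin{equation}\label{eq:profile}
 |\G_{x,y}|\lesssim_{d,K}C_0^{2n}K^{\sum_{j<k}jx_j+\sum_j\min(j,m_k)y_j}.
\end{equation}
The same bound holds with $x$ and $y$ exchanged.

Now let $k$ be any random variable with values in $\{1,\ldots,d-1\}$, and define
\begin{equation}\label{eq:gamma}
 \gamma=\max_{1\le j\le d}\mathbb E\bigl[j\1_{\{j<k\}}+\min(j,m_k)\bigr].
\end{equation}
Averaged over $k$ and over the two versions of~\eqref{eq:profile}, the exponent of $K$ is at most $\gamma n$. Summing over $(x,y)$ gives $|\G|\lesssim_{d,K}(n+1)^{2d}C_0^{2n}K^{\gamma n}$. For $K$ sufficiently large in terms of $d$ and $\varepsilon$, we conclude that
\begin{equation}\label{eq:gamma-bound}
 |\G|\lesssim_{d,\varepsilon}N^{\gamma+\varepsilon}.
\end{equation}

If $k$ is constant, then $\gamma\le\max\{2(k-1),m_k\}$. The choices $(d,k)=(6,2)$, $(8,2)$ and $(11,3)$ give $\gamma\le2$, $3$ and $4$, respectively. This proves the second assertion.

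For the first assertion, let $0<a\le\alpha_d$. Let $\kappa$ take values in $[a/2,a]$, with $\Pr(\kappa>u)=a/u-1$ on this interval, and put $k=\lceil\kappa\rceil$. Since $\alpha_d\le d-1$, this choice is admissible. For an integer $j\le a$, the expectation in~\eqref{eq:gamma} is at most $j(\Pr(\kappa>j)+1)\le a$. For $j>a$, the indicator vanishes, and $m_k\le(d+1-k)/2$. Thus,
\begin{equation}\label{eq:gamma-choice}
 \gamma\le\max\Bigl\{a,\frac{d+1-\mathbb Ek}2\Bigr\}.
\end{equation}
Because $\kappa$ has a density, $\mathbb Ek>\mathbb E\kappa=a\ln2$. At $a=\alpha_d$, the second term in~\eqref{eq:gamma-choice} is therefore strictly less than $\alpha_d$. Also, $\mathbb Ek=\sum_{j\ge0}\Pr(\kappa>j)$ is continuous in $a$. Taking $a$ slightly below $\alpha_d$ gives $\gamma<\alpha_d$, and~\eqref{eq:gamma-bound} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Combine Proposition~\ref{prop:general} with~\eqref{eq:faces-pairs}.
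\end{proof}

\subsection{Sharpness}\label{subsec:sharpness}

\begin{proof}[Proof of the sharpness assertion in Theorem~\ref{thm:main}]
Write $d+1=3\nu+b$ with $0\le b\le2$. Let $N$ be large, and put $n=\lfloor(N-b)/\nu\rfloor$. Take the direct sum of $b$ rays and $\nu$ copies of
\[
 \cone\{(i,i^2,1):1\le i\le n\}\subset\R^3.
\]
All generators lie in the hyperplane on which the last coordinates of the summands add up to one. Deleting one of these coordinates identifies the section by this hyperplane with a lattice polytope $P\subset\R^d$. It is the join of $\nu$ polygons and $b$ points. It has $\nu n+b$ vertices and equally many facets, and its coordinates are at most $n^2$. Hence, $P\in\mathcal P_d(N,N^2)$.

A face of a direct sum of cones is a sum of faces of the summands. Therefore,
\[
 f(P)=2^b(2n+2)^\nu\gtrsim_dN^{\lfloor(d+1)/3\rfloor}.
\]
For $d\not\equiv1\pmod3$, this exponent equals $\beta_d$.
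\end{proof}

\section{An application to nonnegative matrices}\label{sec:matrices}

\subsection{Maximal zero submatrices}

A \emph{zero submatrix} of a matrix $S$ is a pair $(X,Y)$ of nonempty sets of rows and columns such that $S_{ij}=0$ on $X\times Y$. It is \emph{maximal} if neither set can be enlarged. When $S$ is the vertex--facet slack matrix of a polytope, these pairs correspond to the nonempty proper faces. Our estimates hold for all nonnegative matrices, because we did not require $D$ to be the whole dual cone of $C$.

\begin{theorem}\label{thm:matrices}
Let $S$ be a nonnegative real $N\times N$ matrix of rank $r\ge4$. Then $S$ has $O_r(N^{r/(2+\ln2)})$ maximal zero submatrices. If the entries are integers not exceeding $M$, their number is at most
\[
 N^{\beta_{r-1}}(\log4M)^{C_r}.
\]
\end{theorem}

\begin{proof}
Deleting the zero rows and columns changes the count by at most two. Write $S_{ij}=w_j(v_i)$, where the $v_i$ span an $r$-dimensional space $V$ and the $w_j$ span $V^*$. Let $C$ and $D$ be their positive hulls. The functional $\sum_jw_j$ is positive on every $v_i$, so $C$ is pointed. By symmetry, so is $D$. Choose their generators among the $v_i$ and the $w_j$.

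Let $(X,Y)$ be a maximal zero submatrix. The functionals indexed by $Y$ cut out a face $F$ of $C$. By maximality, $v_i\in F$ exactly when $i\in X$. Similarly, $Y$ indexes the $w_j$ in a face $H$ of $D$, and $H$ annihilates $F$. Choose simplices $\tau$ and $\sigma$ of full dimension in $F$ and $H$. Either one determines $(X,Y)$, so these pairs form an orthogonal family. Proposition~\ref{prop:general} gives the first bound.

In the integer case, use $r$ independent functionals $w_j$ as coordinates on $V$. The coordinates of each $v_i$ are then entries of $S$, so $C$ has height at most $M$. The same holds for $D$, and Proposition~\ref{prop:lattice} gives the second bound.
\end{proof}

\subsection{Comparison and sharpness}

Consider a block diagonal matrix with $\lfloor r/3\rfloor$ blocks equal to $((i-j)^2)_{i,j=1}^n$, each of rank three. Add at most two $1\times1$ identity blocks to make the rank $r$. Choosing one diagonal position in every large block gives a zero submatrix, and different choices extend to different maximal ones. Thus, for $r\not\equiv2\pmod3$, the exponent $\beta_{r-1}=\lfloor r/3\rfloor$ in Theorem~\ref{thm:matrices} is optimal.

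Nonnegativity cannot be omitted. The matrix $(i-j)_{i,j=1}^n$ has the same zero pattern and rank two. The same construction with these blocks gives $\Omega_r(N^{\lfloor r/2\rfloor})$ maximal zero submatrices, with integer entries of absolute value at most $N$.

\end{document}
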